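\documentclass[reqno]{amsart}
\usepackage{amssymb}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\dif}{{\rm d}}
\newcommand{\p}{\partial}
\newcommand{\pa}{\partial_x^\alpha}
\newcommand{\dn}{(\nu\partial_\nu)}
\newcommand{\e}{\epsilon}
\newcommand{\bs}{\bar\sigma}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\ini}{{\rm in}}
\newcommand{\K}{\mathcal K}
\newcommand{\LL}{\mathcal L}
\newcommand{\N}{\mathcal N}
\newcommand{\E}{\mathcal E}
\newcommand{\J}{\mathcal J}
\newcommand{\m}{\mathfrak m}

\begin{document}

\title[Equilibrium-diffusion limit in radiation hydrodynamics]{Equilibrium-diffusion limit of the relativistic Euler equations coupled with frequency-dependent radiative transfer}
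\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In optically thick matter the equations of radiation hydrodynamics are usually replaced by the equilibrium-diffusion model, that is, by the Euler equations with radiation pressure, radiation energy and Rosseland's heat flux. We derive this model rigorously from the special relativistic Euler equations coupled with the Lorentz-invariant transfer equation, when the inverse speed of light and the photon mean free path are both of order $\e$. All Doppler terms are kept. The opacity may depend on density, temperature and frequency, and Kramers' law is allowed. The smooth periodic initial data may be arbitrarily large and arbitrarily far from a Planck distribution. The solutions exist on every compact subinterval of the life-span of the limit solution and converge, up to an initial layer, at the optimal rate $\e$.
\end{abstract}

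\keywords{Radiation hydrodynamics, relativistic Euler equations, equilibrium-diffusion limit, Rosseland mean, Doppler effect, initial layer}
\subjclass[2020]{35Q31, 35B25, 85A25}
\maketitle

\section{Introduction and Main Results}\label{S1}

A hot gas exchanges energy and momentum with the photons that it emits, absorbs and scatters. Without viscosity and heat conduction, this is described by the relativistic Euler equations coupled with the transfer equation \cite{MM,BD}. In dimensionless variables, with the speed of light equal to $1/\e$, the system reads
\begin{align}
&\p_tD+\dv(Dv)=0,\label{a1}\\
&\p_tm+\dv(m\otimes v)+\nabla p=-\e^{-1}\av{\omega Q},\label{a2}\\
&\p_tE+\dv((E+p)v)=-\e^{-2}\av{Q},\label{a3}\\
&\p_tI+\e^{-1}\omega\cdot\nabla I=\e^{-2}Q.\label{a4}
\end{align}
Here $x\in\mathbb T^3$, and $k=\nu\omega\in\mathbb R^3$ is the wave vector of a photon of frequency $\nu>0$ and direction $\omega\in\mathbb S^2$. The unknown $I(t,x,k)$ is the radiation energy per unit volume of phase space, so that $\nu^2I$ is proportional to the specific intensity, and $\av G=\int_{\mathbb R^3}G\,\dif k$. The gas has proper density $\rho$ and temperature $\theta$, and $u$ is the spatial part of its four-velocity. We take a perfect gas, with constants $R,c_V>0$ and $c_P=c_V+R$:
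\begin{equation}\label{gas}
\begin{gathered}
p=R\rho\theta,\qquad \gamma=\sqrt{1+\e^2|u|^2},\qquad v=u/\gamma,\qquad D=\rho\gamma,\\
m=(1+\e^2c_P\theta)\rho\gamma u,\qquad E=\frac{\rho\gamma|u|^2}{1+\gamma}+c_P\rho\theta\gamma^2-p.
\end{gathered}
\end{equation}
The rest-mass energy has been subtracted from $E$.

We now describe the interaction term $Q$. In the frame of the gas a photon has frequency $\delta\nu$, where $\delta=\gamma-\e u\cdot\omega$. Let $b(\nu,\theta)=\nu/(e^{\nu/\theta}-1)$ be the Planck function and $\mu=\p_\theta b$. If $\sigma$ and $\sigma_s$ are the absorption and scattering coefficients in that frame, then
\begin{gather}
Q=\Lambda(B-I)+\e^2SI,\qquad \Lambda=\delta\,\sigma(\rho,\theta,\delta\nu),\qquad B=b(\nu,\theta/\delta),\label{Q}\\
SI=\sigma_s(\rho,\theta)\Big(\frac1{4\pi}\int_{\mathbb S^2}I\Big(t,x,\frac{\delta\nu}{\delta'}\omega'\Big)\frac{\dif\omega'}{\delta'}-\delta I\Big),\qquad \delta'=\gamma-\e u\cdot\omega'.\nonumber
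\end{gather}
The powers of $\e$ are those of the equilibrium regime \cite{BD,JLZ}. The absorption length is of order $\e$, scattering is weak, and radiation and matter have comparable energies.

Put $U=(D,m,E)\in\mathbb R^5$ and $\psi=(0,\e\omega,1)$, and let $F_i(U)$ be the fluxes in \eqref{a1}--\eqref{a3}. Eliminating $Q$ gives
\begin{equation}\label{cons}
\p_t(U+\av{\psi I})+\sum_{i=1}^3\p_i\big(F_i(U)+\e^{-1}\av{\omega_i\psi I}\big)=0.
\end{equation}
Formally, \eqref{a4} yields
\begin{equation}\label{CE}
I=b+\e\mu\,(\theta u\cdot\omega-\sigma^{-1}\omega\cdot\nabla\theta)+O(\e^2).
\end{equation}
We have $\av b=a\theta^4$ and $\av\mu=4a\theta^3$, with $a=4\pi^5/15$. Inserting \eqref{CE} into \eqref{cons} and letting $\e\to0$, we find the equilibrium-diffusion model
\begin{equation}\label{lim}
\left\{\begin{aligned}
&\p_t\rho+\dv(\rho u)=0,\\
&\p_t(\rho u)+\dv(\rho u\otimes u)+\nabla(p+\tfrac13a\theta^4)=0,\\
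&\p_t(E+a\theta^4)+\dv\big((E+p+\tfrac43a\theta^4)u\big)=\dv(\kappa\nabla\theta).
\end{aligned}\right.
\end{equation}
Here $E=\rho(c_V\theta+|u|^2/2)$, and $\kappa(\rho,\theta)=\frac13\av{\mu/\sigma}=4a\theta^3/(3\sigma_R)$, where $\sigma_R$ is the Rosseland mean of the opacity.

The system \eqref{lim} is a basic model for stellar interiors and high-energy-density flows \cite{MM}. It was obtained by formal asymptotics by Lowrie, Morel and Hittinger \cite{LMH} and by Buet and Despr\'es \cite{BD}. Ferguson, Morel and Lowrie \cite{FML} showed formally that its error is of second order, and left the effect of initial conditions for future work. Rigorous results concern simplified systems. For matter at rest we refer to \cite{BGP,BGPS,GHM,Li}, and to \cite{DV} for a formal classification of the layers. Godillon-Lafitte and Goudon \cite{GG} included Doppler corrections in a model that couples the radiation to a temperature equation only. Ducomet and Ne\v casov\'a \cite{DN} studied diffusion limits for a viscous, heat-conducting fluid with a simplified coupling.

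The closest result is the recent theorem of Ju, Li and Zhang \cite{JLZ}, who treat the Euler equations in the present scaling. They assume constant, frequency-independent opacities, drop the Doppler terms from $Q$, and require the initial intensity to be close to equilibrium. Their limit system lacks the convective flux $\frac43a\theta^4u$, and they point out that the limit with relativistic source terms had been derived only formally.

In this paper we prove that limit, for frequency-dependent opacities and without any smallness condition. We assume that $\sigma$ and $\sigma_s\ge0$ are smooth, and that for $(\rho,\theta)$ in compact subsets of $(0,\infty)^2$
\begin{equation}\label{H}
\sigma\ge c\bs,\qquad |\p_{\rho,\theta}^\alpha\dn^j\sigma|\le C_{\alpha,j}\bs,\qquad \bs(\nu):=\nu^{-\lambda_0}(1+\nu)^{\lambda_0-\lambda_1},
\end{equation}
for some $0\le\lambda_0<3$ and $\lambda_1\ge0$. Kramers' opacity $\rho^2\theta^{-1/2}\nu^{-3}(1-e^{-\nu/\theta})$ satisfies \eqref{H} with $\lambda_0=2$ and $\lambda_1=3$. We prescribe
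\begin{equation}\label{data}
(\rho,u,\theta,I)|_{t=0}=(\rho_\ini,u_\ini,\theta_\ini,I_\ini),\qquad \rho_\ini,\theta_\ini>0,\quad I_\ini\ge0,
\end{equation}
where $\rho_\ini,u_\ini,\theta_\ini\in C^\infty(\mathbb T^3)$, $I_\ini$ is measurable in $\omega$, and
\begin{equation}\label{dec}
|\dn^j\pa I_\ini|\le C_{j,\alpha,K}(1+\nu)^{-K}\qquad\text{for all }j,\alpha,K.
\end{equation}

On the time scale $\tau=t/\e^2$ the gas and the photons thermalize according to
\begin{equation}\label{lay}
\begin{gathered}
\p_\tau I^L=\sigma(\rho_\ini,\theta^L,\nu)\big(b(\nu,\theta^L)-I^L\big),\qquad I^L|_{\tau=0}=I_\ini,\\
c_V\rho_\ini\theta^L+\av{I^L}=c_V\rho_\ini\theta_\ini+\av{I_\ini}.
\end{gathered}
\end{equation}
Let $\theta_*(x)$ be the positive root of $c_V\rho_\ini\theta_*+a\theta_*^4=c_V\rho_\ini\theta_\ini+\av{I_\ini}$, and set
$$\hat\theta_0=\theta^L-\theta_*,\qquad \hat I_0=I^L-b(\nu,\theta_*).$$
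Lemma \ref{L22} shows that these functions exist globally and decay faster than any power of $\tau$.

In the variables $(\rho,u,\theta)$, the system \eqref{lim} is symmetric hyperbolic in $(\rho,u)$ and parabolic in $\theta$. The classical theory of such systems \cite{VH,Ka} gives the following.

\begin{prop}\label{Pa}
The system \eqref{lim} with data $(\rho_\ini,u_\ini,\theta_*)$ has a unique $C^\infty$ solution $(\rho_0,u_0,\theta_0)$, with $\rho_0,\theta_0>0$, on a maximal interval $[0,T_*)$, $0<T_*\le\infty$. For $T<T_*$, the linearization of \eqref{lim} at this solution, with $C^\infty$ data and forcing, has a unique $C^\infty$ solution on $[0,T]$.
\end{prop}

Let $\|\cdot\|_\ell$ be the norm of $H^\ell(\mathbb T^3)$, and $\|\cdot\|=\|\cdot\|_0$. For functions of $(x,k)$ we use
$$|G|_{\ell,n}^2=\sum_{j\le n}\av{\bs(1+\nu)^{2n}\|\dn^jG\|_\ell^2}.$$
We write $\tn G_{\ell,n,t}$ for the same expression with the supremum over $[0,t]$ taken inside the $k$-integral. A \emph{solution on $[0,T]$} is one for which $(\rho,u,\theta)$ and, for almost every $k$, $I(\cdot,\cdot,k)$ belong to $C([0,T];H^s)$, and $\tn I_{s,n,T}<\infty$ for all $n$. Our main result is the following.

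\begin{thm}\label{th}
Assume \eqref{H}--\eqref{dec}, let $s\ge3$ be an integer, and let $0<T<T_*$. There is $\e_0>0$ such that, for $0<\e\le\e_0$, the problem \eqref{a1}--\eqref{Q}, \eqref{data} has a unique solution on $[0,T]$, and $I\ge0$. For $t\in[0,T]$ and every $n$,
\begin{align}
\big\|\big(\rho-\rho_0,\ u-u_0,\ \theta-\theta_0-\hat\theta_0(t/\e^2)\big)\big\|_s&\le C\e,\label{r1}\\
\big|I-b(\nu,\theta_0)-\hat I_0(t/\e^2)\big|_{s,n}&\le C_n\e.\label{r2}
\end{align}
For $t\in[\e,T]$ the radiative flux obeys Rosseland's law:
\begin{equation}\label{r3}
\big\|\e^{-1}\av{\omega I}-\tfrac43a\theta_0^4u_0+\kappa(\rho_0,\theta_0)\nabla\theta_0\big\|_s\le C\e.
\end{equation}
If $I_\ini$ is even in $k$, then \eqref{r1} holds with $C\e^2$ on the right. In general,
\begin{equation}\label{r4}
(u-u_0)|_{t=\e}=\e\,\rho_\ini^{-1}\av{\omega I_\ini}+O(\e^2)\quad\text{in }H^s.
\end{equation}
\end{thm}

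\begin{rem}
For data that are even in $k$, for instance isotropic ones, we obtain the second-order error predicted in \cite{FML}. By \eqref{r4}, the rate $\e$ is optimal as soon as the initial radiation carries a flux. Proposition \ref{P41} gives an expansion of the solution to any order.
\end{rem}

\begin{rem}
The theorem also holds for a Newtonian gas with relativistic source terms, which is the form of the problem in \cite{JLZ}. There one sets $\e=0$ in \eqref{gas} and takes $\delta=(1-\e^2|u|^2)^{-1/2}(1-\e u\cdot\omega)$. Indeed, we use \eqref{gas} and $\delta$ only through their smoothness, their expansions up to $O(\e^2)$, their invariance under $(\e,\omega)\mapsto(-\e,-\omega)$, and the existence of an entropy.
\end{rem}

\begin{rem}
We do not treat boundaries, shocks, spectral lines, or scattering stronger than in \eqref{Q}. In \cite{FML} the scattering term carries the factor $\e$ in place of $\e^2$. Unlike \cite{JLZ}, we do not count the derivatives required of the data.
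\end{rem}

Let us comment on the proof. The plan is that of Jiang, Li and Xie \cite{JLX} for the non-relativistic limit of the Navier--Stokes--Fourier--P1 model. One subtracts a profile built on the limit solution, controls the radiative part of the error by the relaxation term instead of the time derivative, and concludes by continuation. Here the exchange terms are of order $\e^{-2}$ in the gas equations too. We therefore use a profile of high order and accept the loss of a fixed power of $\e$ for each derivative, as in \cite{JLZ}; see also \cite{Ca,Yo}.

Two further ingredients are needed. First, the linearized exchange term is dissipative for the weight $1/\mu(\nu,\theta_0(t,x))$, but this weight cannot be used. Its derivative grows with $\nu$, which is the difficulty met by Caflisch \cite{Ca} for the Boltzmann equation. Moreover, even a Planck function of temperature $2\theta_0$ has infinite norm for it. We replace it by
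$$w=\frac1{\mu(\nu,\theta_0)+\zeta(t)(1+\nu)^{-4}},\qquad \zeta(t)=\e^2+(1+t/\e^2)^{-2}.$$
This weight is polynomial at $t=0$ and approaches the natural one as the layer dies out. The resulting defect in the dissipation is of size $\e^{-2}\zeta$, which is integrable in time uniformly in $\e$. Time-dependent weights serve a related purpose, by a different mechanism, in \cite{OWX}. Second, the initial layer is large, and its relaxation rate degenerates at high frequency. We treat it with $L^1$ functionals of Kruzhkov type. These recall the accretivity method of \cite{BGP}, but require no monotonicity of $\sigma$ in $\theta$.

\medskip
We end this introduction with some notation and basic facts.

(1) The positive constants $c,C$ may depend on the data, on $T$ and $s$, and on the order of the expansion, but not on $\e,t,x,k$. A bound containing $C_K$ holds for every $K$. The parameter $\e$ is always taken small. By \eqref{H},
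\begin{equation}\label{sb}
\bs\ge(1+\nu)^{-\lambda_1},\qquad \av{\bs(1+\nu)^{-4}}<\infty.
\end{equation}

(2) For $s\ge3$ and $|\alpha|=\ell\le s$, the H\"older and Sobolev inequalities give
\begin{equation}\label{mo}
\|fg\|_\ell\le C\|f\|_s\|g\|_\ell,\qquad \|[\pa,f]g\|\le C\|f\|_s\|g\|_{\ell-1}.
\end{equation}
Norms of index $-1$ are set equal to zero. Smooth functions of bounded families in $H^s$ are bounded in $H^s$.

(3) At $\e=0$ the map $(\rho,u,\theta)\mapsto U$ is a diffeomorphism onto the convex set $\mathcal U=\{D>0,\ 2DE>|m|^2\}$. We denote by $\theta_U$ the gradient of $\theta$ with respect to $U$ at $\e=0$; its last component is $1/(c_V\rho)$. On a compact convex set $\K\subset\mathcal U$, and for small $|\e|$, the variables $(\rho,u,\theta)$ are smooth functions of $(U,\e)$, even in $\e$.

Smooth solutions of the Euler equations without sources conserve the entropy $\eta=-D(c_V\ln\theta-R\ln\rho)$. Hence $A_0=\theta^2\eta_{UU}$ symmetrizes the Jacobians $A_i=F_i'(U)$ \cite{FL}. At $\e=0$, $\eta$ is strictly convex and $\eta_E=-1/\theta$. Thus $A_0$ is uniformly positive definite on $\K$ for small $\e$, and
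\begin{equation}\label{A0}
\psi\cdot A_0W=\theta_U\cdot W\quad\text{at }\e=0,\qquad W\in\mathbb R^5.
\end{equation}

(4) On $\K$ we have $\Lambda\ge c\bs$, and all derivatives of $\Lambda$ with respect to $U$, $\e$ and $\nu\p_\nu$ are $O(\bs)$. Those of $B$ are bounded by $C(1+\nu)^Ce^{-\delta\nu/\theta}$. Also
\begin{equation}\label{mu}
e^{-\nu/\theta}\le\mu\le C(1+\nu)^2e^{-\nu/\theta},\qquad |\p_\theta\mu|+|\nu\p_\nu\mu|\le C(1+\nu)\mu.
\end{equation}

(5) The operator $S=S(U)$ commutes with $\nu\p_\nu$. Let $\varpi(\nu)$ be a weight with $|\nu\p_\nu\ln\varpi|\le C/\e$. Since $\delta/\delta'=1+O(\e)$, the Cauchy--Schwarz inequality in $\omega'$ and a change of variable in $\nu$ give, at each $(t,x)$,
\begin{equation}\label{S0}
\av{\varpi|SG|^2}\le C\av{\varpi G^2}.
\end{equation}
A derivative of order $j$ of $S$ with respect to $(U,\e)$ is a sum of operators of the same type acting on $\dn^iG$, $i\le j$. Apply \eqref{S0} to these at each $x$, and then the H\"older and Sobolev inequalities as in \eqref{mo}. For $U,\tilde U$ bounded in $H^s$ with values in $\K$, and $|\alpha|=\ell\le s$, we get
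\begin{equation}\label{Sc}
\begin{gathered}
|[\pa,S]G|_{0,n}\le C|G|_{\ell-1,n+s},\\
|(S(U)-S(\tilde U))G|_{0,n}\le C\|U-\tilde U\|\,|G|_{2,n+1}.
\end{gathered}
\end{equation}

In Section \ref{S2} we study the initial layer and build an approximate solution. Section \ref{S3} contains the error system and its local solvability. The uniform estimates and the proof of Theorem \ref{th} are given in Section \ref{S4}.

\section{Construction of the approximate solution}\label{S2}

A function of $(\tau,x,k)$ is called \emph{rapidly decaying} if it is bounded by $C_K(1+\tau)^{-K}(1+\nu)^{-K}$. The second factor is omitted for functions that do not depend on $k$. Let $\LL$ be the class of functions, continuous in $\tau$, all of whose derivatives $\dn^j\pa$ are rapidly decaying. By \eqref{sb}, $\LL\subset\bs\LL$.

All layer profiles will be controlled by the following lemma.

\begin{lem}\label{L21}
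Let $y(\tau)$ be continuous, and suppose that
\begin{equation}\label{rel}
\p_\tau g=\tilde\sigma\big((\beta_1+\beta_2)y-g\big)+\bs h,\qquad y+\av g=\m,\qquad\tau\ge0.
\end{equation}
Assume that $c\bs\le\tilde\sigma\le C\bs$, $\beta_1\ge0$, $\beta_1+|g(0)|\le C_K(1+\nu)^{-K}$, and that $\beta_2,h,\m,\p_\tau\m$ are rapidly decaying. Then $y$ and $g$ are rapidly decaying, with constants depending only on those in the hypotheses.
\end{lem}

\begin{proof}
Duhamel's formula gives
\begin{equation}\label{gb}
|g(\tau)|\le C_K(1+\nu)^{-K}\Big(1+\sup_{[0,\tau]}|y|\Big).
\end{equation}
So, by \eqref{sb}, $y$ and $\Phi=|y|+\av{|g|}$ are locally Lipschitz. Set $\sgn0=1$ and $\Omega(\tau)=\{k:\sgn g\ne\sgn y\}$. On $\Omega$ we have $\beta_1y\sgn g\le0$. Hence, for almost every $\tau$,
\begin{align*}
\Phi'&=\m'\sgn y+2\int_\Omega\p_\tau g\,\sgn g\,\dif k\\
&\le-2\int_\Omega\tilde\sigma|g|\,\dif k+C_K(1+\tau)^{-K}(1+\Phi).
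\end{align*}
It follows that $\Phi$ is bounded, and then \eqref{gb} gives $|g|\le C_K(1+\nu)^{-K}$.

The constraint in \eqref{rel} can be written as
$$2\int_\Omega|g|\,\dif k=\Phi-\m\sgn y.$$
Where $(1+\nu)^{2\lambda_1}\le1+\tau$ we have $\tilde\sigma\ge c(1+\tau)^{-1/2}$. The integral of $|g|$ over the remaining frequencies is rapidly decaying. Therefore
$$\Phi'\le-c(1+\tau)^{-1/2}\Phi+C_K(1+\tau)^{-K},$$
and $\Phi$ and $y$ are rapidly decaying.

Now $G=g$ solves an equation of the form
\begin{equation}\label{ode}
\p_\tau G+\tilde\sigma G=\bs\tilde h,\qquad |G(0)|\le C_K(1+\nu)^{-K},
\end{equation}
with $\tilde h$ rapidly decaying. Splitting Duhamel's integral at $\tau/2$, we find
$$|G|\le C_K(1+\nu)^{-K}\big(e^{-c\bs\tau}+(1+\tau)^{-K}\big).$$
Since $e^{-c\bs\tau}\le C_j(1+\nu)^{j\lambda_1}(1+\tau)^{-j}$ for all $j$, any such $G$ is rapidly decaying.
\end{proof}

\begin{lem}\label{L22}
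The problem \eqref{lay} has a unique global solution. The range of $\theta^L$ lies in a compact subset of $(0,\infty)$, and $\hat\theta_0,\hat I_0\in\LL$.
\end{lem}

\begin{proof}
Duhamel's formula expresses $I^L\ge0$ in terms of $\theta^L$, and turns the equation $c_V\rho_\ini\p_\tau\theta^L=-\av{\p_\tau I^L}$ into a Volterra equation. Its nonlinearity is smooth in $x$ and in $\theta^L\in C([0,\tau_1];(0,\infty))$, by \eqref{H}, \eqref{sb} and the boundedness of $z^je^{-z}$ for $z\ge0$. So there is a unique local solution, smooth in $x$, which continues as long as $\theta^L$ stays in a compact subset of $(0,\infty)$.

The upper bound on $\theta^L$ follows from $I^L\ge0$. For the lower bound, take a constant $0<\theta_1\le\min\theta_\ini$ and set
$$\Phi_1=c_V\rho_\ini(\theta_1-\theta^L)_++\av{(b(\nu,\theta_1)-I^L)_+}.$$
Since $b$ increases with $\theta$,
$$\Phi_1'=\big\langle\p_\tau I^L\big(\mathbf 1_{\theta^L<\theta_1}-\mathbf 1_{I^L<b(\nu,\theta_1)}\big)\big\rangle\le0.$$
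Thus $c_V\rho_\ini(\theta_1-\theta^L)\le\Phi_1(0)\le a\theta_1^4$. For small $\theta_1$ this gives $\theta^L\ge\theta_1/2$.

The functions $y=c_V\rho_\ini\hat\theta_0$ and $g=\hat I_0$ satisfy $y+\av g=0$ and
\begin{equation}\label{yg}
\p_\tau g=\sigma^L\big(b(\nu,\theta^L)-b(\nu,\theta_*)-g\big),\qquad \sigma^L:=\sigma(\rho_\ini,\theta^L,\nu).
\end{equation}
This is \eqref{rel} with $\beta_1=(b(\nu,\theta^L)-b(\nu,\theta_*))/y\ge0$ and $\beta_2=h=\m=0$. Hence $y$ and $g$ are rapidly decaying.

For $\alpha\neq0$, the pair $\pa(y,g)$ satisfies \eqref{rel} with $\m=0$ and
$$\beta_1=\frac{\mu(\nu,\theta^L)}{c_V\rho_\ini},\qquad \beta_2=\frac{(b(\nu,\theta^L)-I^L)\,\p_\theta\ln\sigma}{c_V\rho_\ini}.$$
The right side of \eqref{yg} is a smooth function of $(x,y,g)$ that vanishes for $y=g=0$. So each term of $h$ contains a derivative of $(y,g)$ of order between $0$ and $|\alpha|-1$ as a factor. By induction, Lemma \ref{L21} applies to all $x$-derivatives. Finally, by induction on $j$ and $|\alpha|$, each $\dn^j\pa g$ solves an equation of the form \eqref{ode}.
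\end{proof}

Fix $T<T_*$. Let $U_0$ be the vector $U$ computed from $(\rho_0,u_0,\theta_0)$ with $\e=0$, and let $e_5=(0,0,0,0,1)$. Put
$$\hat U_0=c_V\rho_\ini\hat\theta_0e_5,\qquad \hat Z_0=(\hat U_0,\hat I_0),\qquad Z^L=(U_0(0)+\hat U_0,I^L).$$
We choose for $\K\subset\mathcal U$ a compact convex neighborhood of the ranges of $U_0|_{[0,T]}$ and of $U_0(0)+\hat U_0$. The state $U_0(t)+\hat U_0(t/\e^2)$ is within $O(\e)$ of the second range for $t\le\e$, and of the first for $t\ge\e$. So all the states used below stay at a positive distance from $\p\K$.

With $Z=(U,I)$, the system \eqref{a1}--\eqref{a4} reads $\e^2\p_tZ=\N(Z;\e)$, where
$$\N(Z;\e)=\Big(-\av{\psi Q}-\e^2\sum_i\p_iF_i,\ \ Q-\e\omega\cdot\nabla I\Big).$$
Its value at $\e=0$ is $\N_0(Z)=(-\av{Q_0}e_5,Q_0)$, with $Q_0=\sigma(b-I)$. Let $\beta_*=\mu(\nu,\theta_*)\theta_U(U_0(0))$.

\begin{lem}\label{L23}
Let $H\in\LL\times\bs\LL$, and let $Y^\ini$ have smooth gas components and a photon component satisfying \eqref{dec}. Then the solution of
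\begin{equation}\label{ll}
\p_\tau Y=\N_0'(Z^L)Y+H,\qquad Y(0)=Y^\ini,
\end{equation}
has a unique decomposition $Y=(W^\infty,\beta_*\cdot W^\infty)+\hat Y$, with $W^\infty\in C^\infty(\mathbb T^3;\mathbb R^5)$ and $\hat Y\in\LL$.
\end{lem}

\begin{proof}
Write $Y=(W,g)$ and $H=(H_1,\dots,H_5,H_I)$. The linearization of $Q_0$ at $Z^L$ is $\sigma^L(\beta^L\cdot W-g)$, where
$$\beta^L=\mu(\nu,\theta^L)\theta_U+(b(\nu,\theta^L)-I^L)\,\p_U\ln\sigma.$$
By Lemma \ref{L22}, $\beta^L-\beta_*\in\LL$. Global solvability and smoothness in $x$ follow as before, the Volterra equation being now linear.

The quantities $W_1,\dots,W_4$ and $W_5+\av g$ have the $\tau$-derivatives $H_1,\dots,H_4$ and $H_5+\av{H_I}$, which are in $\LL$. So each of them is a smooth limit plus an element of $\LL$. Let $W^\infty_1,\dots,W^\infty_4$ be the first four limits, and choose $W_5^\infty$ so that $W_5^\infty+\av{\beta_*}\cdot W^\infty$ is the fifth. Since $\beta_{*,5}>0$, there is exactly one such choice.

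Then $W_5-W_5^\infty$ and $g-\beta_*\cdot W^\infty$ satisfy \eqref{rel} with $\beta_1=\beta_{*,5}$, $\beta_2=\beta_5^L-\beta_{*,5}$ and $h,\m,\p_\tau\m\in\LL$. Lemma \ref{L21} applies to them, and their derivatives are treated by the inductions of Lemma \ref{L22}.
\end{proof}

Fix an integer $N\ge1$. Given $U_j\in C^\infty([0,T]\times\mathbb T^3)$ and $\hat Z_j=(\hat U_j,\hat I_j)\in\LL$, $1\le j\le N+1$, define
\begin{equation}\label{ans}
U^o=\sum_{j=0}^{N+1}\e^jU_j,\qquad I^o=\sum_{j=0}^{N+1}(-\Lambda^{-1}\mathcal T)^jB,\qquad \hat Z=\sum_{j=0}^{N+1}\e^j\hat Z_j.
\end{equation}
Here $\mathcal T=\e^2\p_t+\e\omega\cdot\nabla-\e^2S$, and $\Lambda,B,S$ are evaluated at $U^o$. Put $Z^o=(U^o,I^o)$ and
$$Z^a(t)=(U^a,I^a)(t)=Z^o(t)+\hat Z(t/\e^2).$$
We have $\theta/\delta=\theta_0+O(\e)$, $\delta/\delta'=1+O(\e)$ and $\Lambda^{-1}\le C(1+\nu)^{\lambda_1}$. Hence each derivative of $I^o$ with respect to $t,x,\e$ and $\nu\p_\nu$ is $O(e^{-3\nu/(4\theta_0)})$, and
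\begin{equation}\label{tail}
|I^o-B(U^o)|\le C\e\,e^{-3\nu/(4\theta_0)}.
\end{equation}

\begin{prop}\label{P24}
The profiles can be chosen so that $\p_\tau\hat U_j\in\LL$ and
\begin{gather*}
\p_tU^a+\sum_i\p_iF_i(U^a)+\e^{-2}\av{\psi Q(Z^a)}=r_1,\\
\p_tI^a+\e^{-1}\omega\cdot\nabla I^a-\e^{-2}Q(Z^a)=\bs r_2
\end{gather*}
on $[0,T]$, where the following holds. If $Z_\ini$ denotes the initial value of $Z$ given by \eqref{data}, then all derivatives $\dn^j\pa$ of $r_1$, $r_2$ and $Z^a(0)-Z_\ini$ are bounded by $C\e^N$ in the gas components and by $C_K\e^N(1+\nu)^{-K}$ in the photon component. Moreover, $U_1=(D_1,m_1,E_1)$ satisfies
\begin{equation}\label{U1}
D_1(0)=0,\qquad m_1(0)=\av{\omega I_\ini},
\end{equation}
and $U_1=\hat U_1=0$ if $I_\ini$ is even in $k$.
\end{prop}

\begin{proof}
\emph{Step 1. The outer part.} The sum defining $I^o$ telescopes:
$$\mathcal TI^o-\Lambda(B-I^o)=\mathcal T(-\Lambda^{-1}\mathcal T)^{N+1}B=O(\e^{N+2}).$$
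So $Z^o$ satisfies \eqref{a4} up to $O(\e^N)$, whatever the $U_j$ are. For the gas equations it therefore suffices to consider the left side $\mathcal G$ of \eqref{cons}, evaluated at $Z^o$.

The moment $\av{\omega_i\psi I^o}$ vanishes at $\e=0$, so $\mathcal G$ is a smooth function of $\e$ and of finitely many derivatives of $U^o$. Since $I^o$ satisfies \eqref{CE}, this function reduces at $\e=0$ to the operator $\mathcal G_0$ of the limit system \eqref{lim}. Thus the coefficient of $\e^0$ in $\mathcal G$ is $\mathcal G_0(U_0)=0$. For $j\ge1$ the coefficient of $\e^j$ is
\begin{equation}\label{cj}
\mathcal G_0'(U_0)U_j+(\text{a smooth function determined by }U_0,\dots,U_{j-1}).
\end{equation}

\emph{Step 2. The layer.} The residual of $Z^a$ is that of $Z^o$ plus $\e^{-2}\mathcal R(t/\e^2;\e)$, where
$$\mathcal R(\tau;\e)=\p_\tau\hat Z-\big[\N(Z^o(\e^2\tau)+\hat Z;\e)-\N(Z^o(\e^2\tau);\e)\big].$$
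By the mean value theorem, each term of the bracket is linear in $\hat Z$ or in one of its derivatives. The $\e$-derivatives of $Z^o(\e^2\tau)$ grow at most polynomially in $\tau$. Hence, by facts (4) and (5), all $\e$-derivatives of the bracket satisfy the bounds defining $\LL\times\bs\LL$, uniformly for $\e^2\tau\le T$.

We apply Taylor's formula in $\e$, at fixed $t$ for $\mathcal G$ and at fixed $\tau$ for $\mathcal R$. The asserted bounds follow if the coefficients of $\e^0,\dots,\e^{N+1}$ vanish in $\mathcal G$, in $\mathcal R$ and in $Z^a(0)-Z_\ini$. For $\e^0$ they vanish by \eqref{lay} and the definition of $U_0$.

\emph{Step 3. Induction.} Let $j\ge1$, and suppose that the profiles of lower order are known. The coefficient of $\e^j$ in $Z^o(\e^2\tau)$ is $Y_j^\infty=(U_j(0),\beta_*\cdot U_j(0))$ plus known terms. Note that $\N_0'(U_0(0),b(\nu,\theta_*))Y_j^\infty=0$. So, with $Y=Y_j^\infty+\hat Z_j$, the coefficients of $\e^j$ in $\mathcal R$ and in $Z^a(0)-Z_\ini$ are
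$$\p_\tau Y-\N_0'(Z^L)Y-H\qquad\text{and}\qquad Y(0)-Y^\ini.$$
The known terms $H$ and $Y^\ini$ are found by setting $U_j=0$ and $\hat Z_j=0$. By Step 2 they satisfy the hypotheses of Lemma \ref{L23}. That lemma determines $U_j(0)=W^\infty$ and $\hat Z_j=\hat Y$ uniquely, and \eqref{ll} gives $\p_\tau\hat U_j\in\LL$. Proposition \ref{Pa} then gives the unique $U_j$ with this initial value for which \eqref{cj} vanishes.

\emph{Step 4. The first-order terms.} At order $\e$, the mass and momentum components of $\mathcal R$ give $\p_\tau\hat D_1=0$ and $\p_\tau(\hat m_1+\av{\omega\hat I_0})=0$. By decay, $\hat D_1=0$ and $\hat m_1=-\av{\omega\hat I_0}$. The gas part of $Z_\ini$ is even in $\e$, so $U_1(0)=-\hat U_1(0)$, and \eqref{U1} follows.

If $I_\ini$ is even in $k$, the whole construction is invariant under $(\e,k)\mapsto(-\e,-k)$. The profiles $(-1)^jU_j$, $(-1)^j\hat U_j$, $(-1)^j\hat I_j(\tau,x,-k)$ then solve the same recursion. By uniqueness, $U_1=\hat U_1=0$.
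\end{proof}

\section{Derivation of the error system}\label{S3}

Set $W=U-U^a$ and $g=I-I^a$. From now on $\Lambda$, $S$ and $A_i$ are evaluated at $U$ unless another argument is shown. Subtracting the equations for $Z^a$ from those for $Z$, we obtain
\begin{align}
&\p_tW+\sum_iA_i\p_iW+\av{\psi(\e^{-2}q+Sg)}=h_1,\label{e1}\\
&\p_tg+\e^{-1}\omega\cdot\nabla g-\e^{-2}q-Sg=h_2,\qquad q=\Lambda(\beta\cdot W-g),\label{e2}
\end{align}
where
\begin{gather}
h_1=-\sum_i(A_i(U)-A_i(U^a))\p_iU^a-r_1,\qquad h_2=-\bs r_2,\label{hh}\\
\beta=\int_0^1\Big\{B_U+\Lambda^{-1}\Lambda_U\big(B(U^a)-I^a\big)+\e^2\Lambda^{-1}S_UI^a\Big\}\dif z.\label{be}
\end{gather}
In \eqref{be} the derivatives $B_U,\Lambda_U,S_U$ are evaluated at $U^a+zW$.

We first estimate the transfer equation for a given gas state. The relaxation term makes this estimate uniform in $\e$ and in the size of $\bs$.

\begin{lem}\label{L31}
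Let $t_1\le T$, and let $U\in C([0,t_1];H^s)$ take values in $\K$, with $\|U\|_s\le C_0$. Suppose that
$$\p_tg+\e^{-1}\omega\cdot\nabla g+\e^{-2}\Lambda g-Sg=\e^{-2}\bs h+h'.$$
Then, for $0\le\ell\le s$, $t\le t_1$, every $n$ and $n'=n+s\ell$,
$$\tn g_{\ell,n,t}\le C\Big(|g(0)|_{\ell,n'}+\tn h_{\ell,n',t}+\int_0^t|h'|_{\ell,n'}\,\dif t'\Big),$$
where $C$ depends on $C_0$ and $n$ but not on $\e$.
\end{lem}

\begin{proof}
For $|\alpha|=\ell$ and $j\le n$, the function $G=\dn^j\pa g$ satisfies
$$\p_tG+\e^{-1}\omega\cdot\nabla G+\e^{-2}\Lambda G=\e^{-2}\bs\tilde h+SG+\tilde h',$$
with $\tilde h'=[\pa,S]\dn^jg+\dn^j\pa h'$. By \eqref{mo} and fact (4),
$$\|\tilde h\|\le C\sum_{i\le j}\big(\|\dn^ih\|_\ell+\|\dn^ig\|_{\ell-1}\big)+C\sum_{i<j}\|\dn^ig\|_\ell.$$
For fixed $k$, the $L^2$ estimate and $\Lambda\ge c\bs$ give
$$\frac{\dif}{\dif t}\|G\|+c\e^{-2}\bs\|G\|\le\e^{-2}\bs\|\tilde h\|+\|SG+\tilde h'\|.$$
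Hence
$$\sup_{[0,t]}\|G\|\le\|G(0)\|+C\sup_{[0,t]}\|\tilde h\|+\int_0^t\|SG+\tilde h'\|\,\dif t'.$$
Take the norm in $L^2(\bs(1+\nu)^{2n}\dif k)$. By \eqref{S0}, the term $SG$ is removed by Gronwall's inequality. By \eqref{Sc}, the commutator involves only $\ell-1$ derivatives in $x$. We conclude by induction on $\ell$ and, for fixed $\ell$, on $j$.
\end{proof}

\begin{prop}\label{Pb}
For each small $\e>0$, the problem \eqref{a1}--\eqref{Q}, \eqref{data} has a unique local solution, and $I\ge0$. Within $[0,T]$, it can be continued as long as $\|U\|_s$ stays bounded and $U$ stays in a compact subset of the interior of $\K$.
\end{prop}

\begin{proof}
For $U$ as in Lemma \ref{L31}, let $I[U]$ be the solution of the linear equation \eqref{a4} with datum $I_\ini$. It is obtained by iterating on the gain part of $S$, and is therefore nonnegative. Lemma \ref{L31}, with $h=\Lambda B/\bs$, bounds $\tn{I[U]}_{s,n,t_1}$ for all $n$.

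Next apply the lemma with $\ell=0$ to $I[U]-I[\tilde U]$, taking $h'=(S(U)-S(\tilde U))I[\tilde U]$. By \eqref{Sc},
$$\tn{I[U]-I[\tilde U]}_{0,n,t}\le C\sup_{[0,t]}\|U-\tilde U\|.$$
In view of \eqref{sb}, the causal map $U\mapsto\av{\psi Q(U,I[U])}$ is thus bounded in $L^\infty_tH^s$ on such sets of $U$, and Lipschitz on them for the norm of $L^\infty_tL^2$. These are the only properties of the source term used in the classical iteration for symmetric hyperbolic systems, which proves boundedness in the high norm and contraction in the low norm \cite[Chapter 2]{Ma}. That iteration gives existence, uniqueness and the continuation criterion.
\end{proof}

We now record the properties of the coefficients of the error system. Put
$$M_\ell(t)=\sup_{[0,t]}\|W\|_\ell,\qquad \mu_0=\mu(\nu,\theta_0),\qquad \tilde\beta=\beta-\mu_0\theta_U(U_0),$$
and recall that $\zeta=\e^2+(1+t/\e^2)^{-2}$.

\begin{lem}\label{L33}
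Let $N\ge2$. Suppose that the solution exists on $[0,t_1]\subset[0,T]$ and that
\begin{equation}\label{boot}
M_s(t_1)\le\e^2.
\end{equation}
Then, on $[0,t_1]$, for all $j,n$ and $0\le\ell\le s$,
\begin{gather}
\|\dn^j(\Lambda\beta)\|_s\le C_{K}\bs(1+\nu)^{-K},\qquad \tn g_{\ell,n,t}\le C_n(M_\ell(t)+\e^N),\label{c1}\\
|\tilde\beta|\le C\e\,e^{-3\nu/(4\theta_0)}+C_K\zeta(1+\nu)^{-K},\label{c2}\\
|U-U_0|\le C\zeta^{1/2},\qquad |\nabla U|\le C,\qquad |\p_tU|\le C\e^{-2}\zeta.\label{c3}
\end{gather}
\end{lem}

\begin{proof}
By \eqref{boot}, $U$ is bounded in $H^s$. The first bound in \eqref{c1} follows from \eqref{be} and facts (2), (4) and (5). The second is Lemma \ref{L31} with $h=\Lambda\beta\cdot W/\bs-\e^2r_2$, combined with Proposition \ref{P24}.

The last term in \eqref{be} is bounded by $C_K\e^2(1+\nu)^{-K}$. In the other two terms, replace $(U^a,I^a)$ by $(U^o,I^o)$. Since $\hat Z\in\LL$, this changes them by at most $C_K(1+\tau)^{-2}(1+\nu)^{-K}$. After the replacement, the second term is $O(\e e^{-3\nu/(4\theta_0)})$ by \eqref{tail}. The first differs from $\mu_0\theta_U(U_0)$ by the same amount, because $U^o+zW=U_0+O(\e)$. This proves \eqref{c2}.

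The bounds \eqref{c3} hold for $U^a$ by construction. Moreover $\|W\|_{W^{1,\infty}}\le C\e^2$, and \eqref{e1} and \eqref{c1} give $|\p_tW|\le C\le C\e^{-2}\zeta$.
\end{proof}

\section{Uniform energy estimates and proof of Theorem \ref{th}}\label{S4}

The central estimate of the paper is the following.

\begin{prop}\label{P41}
Let $N\ge4s+7$. For all sufficiently small $\e$ the solution exists on $[0,T]$, and for every $n$
\begin{equation}\label{main}
M_s(T)+\tn g_{s,n,T}\le C_n\e^{N-4s-4}.
\end{equation}
\end{prop}

We first deduce the theorem from it.

\begin{proof}[Proof of Theorem \ref{th}]
Take $N=4s+7$, so that $Z=Z^a+O(\e^3)$. Existence, uniqueness and positivity follow from Propositions \ref{Pb} and \ref{P41}, and \eqref{r2} follows from \eqref{ans}.

We have $U=U_0+\hat U_0+\e(U_1+\hat U_1)+O(\e^2)$ in $H^s$. At $\e=0$, the state $U_0+\hat U_0$ corresponds to $(\rho_0,u_0,\theta_0+\rho_\ini\hat\theta_0/\rho_0)$. Also
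$$(\rho_\ini/\rho_0-1)\hat\theta_0=O\big(t(1+\tau)^{-1}\big)=O(\e^2).$$
Since $(\rho,u,\theta)$ is a smooth function of $(U,\e)$, even in $\e$, we get \eqref{r1}. We also get the bound $C\e^2$ when $U_1=\hat U_1=0$, which is the case for even data.

For $t\ge\e$ the layer $\hat Z$ is smaller than any power of $\e$. The function $\e^{-1}\av{\omega I^o}$ is smooth in $\e$, and by \eqref{CE} its value at $\e=0$ is $\frac43a\theta_0^4u_0-\kappa\nabla\theta_0$. This gives \eqref{r3}. Finally, at $t=\e$ we have $U=U_0+\e U_1(0)+O(\e^2)$ and $u=m/D+O(\e^2)$, so \eqref{r4} follows from \eqref{U1}.
\end{proof}

It remains to prove Proposition \ref{P41}. Assume \eqref{boot}, and define
$$w=\frac1{\mu_0+\zeta(1+\nu)^{-4}},\qquad \E(\tilde W,\tilde g)=\int\big(A_0(U)\tilde W\cdot\tilde W+\av{w\tilde g^2}\big)\dif x.$$
By \eqref{mu} and $\e^2\le\zeta\le2$,
\begin{equation}\label{w1}
c(1+\nu)^4\le w\le\min\{e^{\nu/\theta_0},\ \zeta^{-1}(1+\nu)^4\}.
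\end{equation}
Also $w\mu_0\le1$ and $w\mu_0\le C\e^{-2}e^{-c\nu}$. So $w\mu_0\le(C\e^{-2}e^{-c\nu})^{1/4}$, and by \eqref{sb}
\begin{equation}\label{w2}
(1+\nu)w\mu_0\le C\e^{-1/2}\min\{1,\bs\}.
\end{equation}

\begin{lem}\label{L42}
Assume \eqref{boot}, and regard $A_i,\Lambda,\beta,S$ as given coefficients. Let $(\tilde W,\tilde g)$ solve the linear system \eqref{e1}--\eqref{e2} with arbitrary right sides $(\tilde h_1,\tilde h_2)$. Then, for small $\e$, the function $\E=\E(\tilde W,\tilde g)$ satisfies
\begin{equation}\label{EE}
\frac{\dif\E}{\dif t}\le\Big(C\e^{-2}\zeta-\frac{\zeta'}{\zeta}\Big)\E+C\|\tilde h_1\|^2+C\e^{-2}\av{\bs^{-1}(1+\nu)^4\|\tilde h_2\|^2}.
\end{equation}
\end{lem}

\begin{proof}
We drop the tildes from the unknowns and from the right sides. The energy identity, justified as usual by mollification in $x$, reads
\begin{align*}
\frac{\dif\E}{\dif t}={}&\int\Big(\p_tA_0+\sum_i\p_i(A_0A_i)\Big)W\cdot W\,\dif x+2\e^{-2}\int\av{q\,(wg-\psi\cdot A_0W)}\,\dif x\\
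&+\int\av{g^2(\p_t+\e^{-1}\omega\cdot\nabla)w}\,\dif x+2\int\av{Sg\,(wg-\psi\cdot A_0W)}\,\dif x\\
&+2\int\big(A_0W\cdot h_1+\av{wgh_2}\big)\dif x=:\sum_{i=1}^5\J^{(i)}.
\end{align*}
By \eqref{c3}, $\J^{(1)}\le C\e^{-2}\zeta\E$. For the other terms we introduce
$$\vartheta=\theta_U(U_0)\cdot W,\qquad d=g-\mu_0\vartheta,\qquad \mathcal D=\int\av{\bs wd^2}\,\dif x.$$

\emph{The exchange term.} We have $q=\Lambda(-d+\tilde\beta\cdot W)$. Since $w\mu_0=1-w\zeta(1+\nu)^{-4}$,
$$wg-\psi\cdot A_0W=w(d+\chi),\qquad \chi=-\zeta(1+\nu)^{-4}\vartheta+w^{-1}(\vartheta-\psi\cdot A_0W).$$
By \eqref{A0} and \eqref{c3}, $|\vartheta-\psi\cdot A_0W|\le C\zeta^{1/2}|W|$. Hence, by \eqref{w1} and \eqref{sb},
$$\av{\bs w\chi^2}\le C\zeta\av{\bs(1+\nu)^{-4}}|W|^2+C\zeta\av{\bs w^{-1}}|W|^2\le C\zeta|W|^2.$$
We use the first upper bound in \eqref{w1} for the first term of \eqref{c2}, and the second bound for the second term. This gives
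$$\av{\bs w|\tilde\beta|^2}\le C\e^2\av{\bs e^{-\nu/(2\theta_0)}}+C\zeta\av{\bs(1+\nu)^{-4}}\le C\zeta.$$
Since $c\bs\le\Lambda\le C\bs$, Young's inequality yields a constant $c_1>0$ such that
\begin{equation}\label{J2}
\J^{(2)}\le-c_1\e^{-2}\mathcal D+C\e^{-2}\zeta\E.
\end{equation}

\emph{The derivative of the weight.} We have
$$(\p_t+\e^{-1}\omega\cdot\nabla)w=-\zeta'(1+\nu)^{-4}w^2-w^2(\p_t+\e^{-1}\omega\cdot\nabla)\mu_0.$$
As $\zeta'<0$, the first term is at most $-(\zeta'/\zeta)w$. For the second we expand $g^2=d^2+2\mu_0\vartheta d+\mu_0^2\vartheta^2$, and use $|\nabla_{t,x}\mu_0|\le C(1+\nu)\mu_0$.

By \eqref{w2}, the contribution of $d^2$ is at most $C\e^{-3/2}\mathcal D$. Since $w\mu_0\le1$, the cross term contributes at most
$$C\e^{-1}\int\av{\bs wd^2}^{1/2}\av{\bs^{-1}(1+\nu)^2\mu_0}^{1/2}|\vartheta|\,\dif x\le C\e^{-1}\mathcal D^{1/2}\|W\|.$$
In the contribution of $\mu_0^2\vartheta^2$, the singular part $\e^{-1}\vartheta^2\av{w^2\mu_0^2\,\omega\cdot\nabla\mu_0}$ vanishes, because $w$ and $\mu_0$ do not depend on $\omega$. The remaining part is at most $C\av{(1+\nu)\mu_0}\vartheta^2$. Thus, for small $\e$,
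\begin{equation}\label{J3}
\J^{(3)}\le\frac{c_1}2\e^{-2}\mathcal D+\Big(C-\frac{\zeta'}{\zeta}\Big)\E.
\end{equation}

\emph{Scattering and forcing.} By \eqref{mu} and \eqref{w2}, $|\nu\p_\nu\ln w|\le C\e^{-1/2}$. So \eqref{S0} holds with $\varpi=w$. Since $\av{w^{-1}}\le C$, we get $\J^{(4)}\le C\E$.

Finally, $\av{\bs wg^2}\le2\av{\bs wd^2}+C|W|^2$ and $w\le\e^{-2}(1+\nu)^4$. Therefore
$$\J^{(5)}\le2\mathcal D+C\E+C\|h_1\|^2+\e^{-2}\av{\bs^{-1}(1+\nu)^4\|h_2\|^2}.$$
We add the five bounds. For small $\e$ the terms in $\mathcal D$ have a negative sum, and $\e^{-2}\zeta\ge1$. This proves \eqref{EE}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P41}]
By Proposition \ref{P24}, $\|W(0)\|_s\le C\e^N<\e^2$. So \eqref{boot} holds for small $t_1$. Consider any $t_1\le T$ for which it holds.

Let $|\alpha|=\ell\le s$. The pair $\pa(W,g)$ solves the linear system of Lemma \ref{L42} with
\begin{gather*}
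\tilde h_1=\pa h_1-\sum_i[\pa,A_i]\p_iW-\e^{-2}\av{\psi q_\alpha},\qquad \tilde h_2=\pa h_2+\e^{-2}q_\alpha,\\
q_\alpha=[\pa,\Lambda\beta]\cdot W-[\pa,\Lambda]g+\e^2[\pa,S]g,
\end{gather*}
where $h_1,h_2$ are given by \eqref{hh}. Only $x$-derivatives of $(W,g)$ of order less than $\ell$ occur in $q_\alpha$. By \eqref{sb}, \eqref{mo}, \eqref{Sc} and \eqref{c1},
$$\av{\|q_\alpha\|}^2\le C\av{\bs^{-1}(1+\nu)^4\|q_\alpha\|^2}\le C\big(M_{\ell-1}^2+\e^{2N}\big),$$
with $M_{-1}=0$. By \eqref{mo}, the first two terms of $\tilde h_1$ are bounded in $L^2$ by $C(\|W\|_\ell+\e^N)$.

Let $\E_\ell=\sum_{|\alpha|=\ell}\E(\pa W,\pa g)$. Then $\|W\|_\ell^2\le C\E_\ell+M_{\ell-1}^2$. Multiplying \eqref{EE} by $\zeta$ and summing over $\alpha$, we obtain
$$\frac{\dif}{\dif t}(\zeta\E_\ell)\le C\e^{-2}\zeta\,(\zeta\E_\ell)+C\e^{-6}\big(M_{\ell-1}^2+\e^{2N}\big).$$
We have $\int_0^T\e^{-2}\zeta\,\dif t\le T+1$. Also $\E_\ell(0)\le C\e^{2N}$, because $w\le(1+\nu)^4$ at $t=0$. Gronwall's inequality and $\zeta\ge\e^2$ now give
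$$M_\ell(t_1)\le C\e^{-4}\big(M_{\ell-1}(t_1)+\e^N\big),\qquad 0\le\ell\le s.$$
Hence $M_s(t_1)\le C\e^{N-4s-4}\le C\e^3$, with $C$ independent of $t_1$ and $\e$.

For small $\e$ this improves \eqref{boot} to $M_s(t_1)\le\e^2/2$, and it keeps $U$ away from $\p\K$. By Proposition \ref{Pb} and continuity, the solution exists and satisfies \eqref{boot} on the whole of $[0,T]$. The bound on $g$ in \eqref{main} follows from \eqref{c1}.
\end{proof}

\end{document}
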